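# Eliminating open contractions: a short proof of the Doubek–Markl theorem on the Cardy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubek and Markl proved that the open-closed modular operad of surfaces is the modular completion of its genus zero part modulo the Cardy condition. We prove all three versions of their theorem directly from the axioms. An open contraction joining two boundary components can be traded for a closed contraction, and an open contraction within one component is removed by the Cardy condition. These two identities settle the ordinary and stable versions. The Kaufmann–Penner version needs one more.

## 1. Known results and what is new

The main theorem of Doubek and Markl [DM] is the isomorphism
$$\mathcal{Q}\underline{\mathcal O}\mathcal C\;\cong\;\mathrm{Mod}(\underline{\mathcal O}\mathcal C)/\text{Cardy}.$$
They establish an ordinary, a stable and a Kaufmann–Penner version (Theorems 36, 48 and 51; numbers refer to the arXiv version). Theirs is the only proof of these statements that I know. It has four stages.

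1. It takes as input the modular completions of the commutative operad [M1] and of the associative operad [CL, D, M2]. See [BK] for a later treatment of these.
2. It computes $\mathrm{Mod}(\underline{\mathcal O}\mathcal C)$ in terms of "nested" surfaces. This is Proposition 33, whose proof takes nearly seven pages.
3. It computes the quotient by the Cardy relation.
4. For the other two versions, it develops a criterion for modular completion to preserve an inclusion, verifies it twice, and redoes the quotient computation (Sections 3 and 4).

The Cardy condition comes from conformal field theory [CaL]. Related sewing theorems describe open-closed topological field theories by Frobenius algebras [La, AN, MS, KP, LP]. They are formulated differently, and their proofs use decompositions of surfaces by cut systems, Morse functions or arc families.

**What is new** is a proof of all three versions that omits all four stages and uses no sewing theorem. We never compute a modular completion, even in the purely open case. We eliminate open contractions one at a time, after which no choices remain. The argument also shows that the Kaufmann–Penner modular hybrid equals the whole stable one; the arXiv version of [DM] notes this in positive genus. I do not reprove the auxiliary results of [DM] or their finite presentation in genus zero.

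Some ingredients have precedents. Handles are made by closed gluings in the normal form of [LP]. Lemma 1 is in substance Sublemma 35 of [DM], which is used there for one case of stage 2. Composing the Cardy relation with other surfaces, as in Lemma 2, also occurs in stage 3. Lemma 3 is a special case of Doubek's Main Lemma [D]. All three lemmas are proved below, and the new point is that they suffice.

## 2. Definitions and statement

The definitions are those of [DM], in lighter notation.

### Surfaces

Labels have two colours, *open* ($p,q,r,s,t,u,v$) and *closed* ($c,d$). The letters $A,B,D,E,W$ denote possibly empty words of distinct open labels. A *cycle* $(A)$ is such a word up to rotation.

A *boundary* is a cycle or a closed label. It is *active* unless it is the empty cycle $()$. A *type* $X,Y,Z$ is a finite unordered list of boundaries in which no label repeats. Juxtaposition denotes the union of lists. Empty cycles are indistinguishable. (In [DM] a relabelling may also permute them. Section 5.1 checks that this changes nothing.)

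A *surface* is a symbol $[X]_g$ with $g\in\mathbb N$. It stands for the connected oriented surface of genus $g$ with boundaries $X$. We write $[X]=[X]_0$ and call $[(A)]$ a *disc*. If $X$ has $b$ cycles, $n$ closed labels and $m$ open labels, the *operadic genus* and the *weight* are
$$G=2g+b-1+n/2,\qquad w=4g+2b+2n+m-4 .$$

Let $Q$ consist of the surfaces with $G\ge0$. Its compositions and contractions are
$$[(Au)X]_g\circ_{uv}[(vB)Y]_h=[(AB)XY]_{g+h},\tag{1}$$
$$[cX]_g\circ_{cd}[dY]_h=[XY]_{g+h},\tag{2}$$
$$\xi_{cd}[cdX]_g=[X]_{g+1},\tag{3}$$
$$\xi_{uv}[(Au)(vB)X]_g=[(AB)X]_{g+1},\tag{4}$$
$$\xi_{uv}[(uAvB)X]_g=[(A)(B)X]_g.\tag{5}$$
Compositions add weights, and contractions preserve them. A surface is *stable* if $w>0$.

### Hybrids

A *modular hybrid* $H$ consists of sets $H(X;G)$, for $G\in\frac12\mathbb N$, with functorial relabellings. It has compositions $\circ_{\alpha\beta}$ and contractions $\xi_{\alpha\beta}=\xi_{\beta\alpha}$ for labels $\alpha,\beta$ of the same colour. These change types as in (1)–(5). Compositions add $G$, and contractions raise it by one. The usual axioms of a modular operad [GK, M2] hold:

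* **(H1)** The operations are equivariant under relabelling. Composition is symmetric and associative.
* **(H2)** Contractions commute with each other, and $(\xi_{\alpha\beta}x)\circ_{\gamma\delta}y=\xi_{\alpha\beta}(x\circ_{\gamma\delta}y)$.
* **(H3)** If $\alpha,\gamma$ are labels of $x$ and $\beta,\delta$ are labels of $y$, then $\xi_{\alpha\beta}(x\circ_{\gamma\delta}y)=\xi_{\gamma\delta}(x\circ_{\alpha\beta}y)$.

A *cyclic hybrid* is the same structure without contractions. The *modular completion* $\mathrm{Mod}$ is the left adjoint of the forgetful functor from modular to cyclic hybrids.

The modular hybrid $Q$ is the $\mathcal{Q}\underline{\mathcal O}\mathcal C$ of [DM]. It contains the following subhybrids.

* $P=\underline{\mathcal O}\mathcal C$ is the cyclic hybrid of surfaces with $g=0$.
* $P_{\rm st}$ and $Q_{\rm st}$ are the stable parts of $P$ and $Q$.
* $P_{\rm KP}$ is the cyclic hybrid of those elements of $P_{\rm st}$ that are discs or have at least two active boundaries. It omits exactly the stable surfaces $[()^{k+2}d]$ with $k\ge0$, and $[(E)()^j]$ with $j\ge1$ and $E$ possibly empty.
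* $Q_{\rm KP}$ is the modular subhybrid of $Q_{\rm st}$ generated by $P_{\rm KP}$.

### The theorem

Let $(P_*,Q_*)$ be one of $(P,Q)$, $(P_{\rm st},Q_{\rm st})$ and $(P_{\rm KP},Q_{\rm KP})$. Let $H$ be any modular hybrid, and let $F:P_*\to H$ be a morphism of cyclic hybrids. Write $\langle X\rangle=F[X]$. The *Cardy relations* are
$$\xi_{uv}\langle(uqvr)\rangle=\langle(q)(r)\rangle\tag{C}$$
and, in the stable case only,
$$\xi_{uv}\langle(uqv)\rangle=\langle(q)()\rangle.\tag{C$'$}$$

**Theorem (Doubek–Markl).** *In each of the three cases, if $F$ satisfies the Cardy relations, then it extends uniquely to a morphism of modular hybrids $\hat F:Q_*\to H$. Equivalently,*
$$Q_*\cong \mathrm{Mod}(P_*)/\mathcal I,$$
*where $\mathcal I$ is the congruence generated by the Cardy relations for the unit $P_*\to\mathrm{Mod}(P_*)$.*

The two statements are equivalent for formal reasons. By definition, $\mathrm{Mod}(P_*)/\mathcal I$ is universal for morphisms $F$ satisfying the relations, and the inclusion $P_*\to Q_*$ satisfies them by (5).

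## 3. The proof

### 3.1. What has to be shown

For a set $\Pi$ of disjoint pairs of labels, each pair of one colour, let $\xi_\Pi$ be the composite of the corresponding contractions. By (H2) their order is irrelevant. After renaming contracted labels to avoid clashes, (H2) also gives
$$(\xi_\Pi x)\circ_{\alpha\beta}(\xi_{\Pi'}y)=\xi_{\Pi\cup\Pi'}(x\circ_{\alpha\beta}y)\tag{6}$$
in every modular hybrid.

An *expression* for $z\in Q_*$ is a pair $(x,\Pi)$ with $x\in P_*$ and $\xi_\Pi x=z$. Its *value* is $\xi_\Pi F(x)\in H$.

Every $z\in Q_*$ has an expression. In the ordinary and stable cases take
$$[X]_g=\xi_{c_1d_1}\cdots\xi_{c_gd_g}[X\,c_1d_1\cdots c_gd_g],\tag{7}$$
where the genus zero surface on the right has the same weight as $[X]_g$. In the Kaufmann–Penner case, (6) shows that the surfaces with an expression form a modular subhybrid containing $P_{\rm KP}$.

**Claim.** *All expressions for $z$ have the same value.*

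The Claim implies the theorem. Define $\hat F(z)$ to be the common value, so that
$$\hat F(\xi_\Pi x)=\xi_\Pi F(x).$$
Any extension of $F$ must satisfy this formula, which gives uniqueness. Taking $\Pi=\emptyset$ shows that $\hat F$ extends $F$. The map $\hat F$ commutes with contractions by its definition, with relabellings by (H1), and with compositions by (6), applied in $Q$ and in $H$.

By (3), an expression for $[X]_g$ with no open pairs is the expression (7), up to the names of the contracted labels. By (H1) those names do not affect the value. So we try to eliminate open pairs.

### 3.2. Two identities

**Lemma 1 (a pair on two cycles).** *For all $A,B,X$, both surfaces below lie in $P_*$, and*
$$\xi_{uv}\langle(Au)(vB)X\rangle=\xi_{cd}\langle(AB)\,cd\,X\rangle .$$

*Proof.* The surfaces $x=[(Au)cX]$ and $y=[(vB)d]$ are stable and have at least two active boundaries each, so they lie in $P_*$. We have
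$$x\circ_{cd}y=[(Au)(vB)X],\qquad x\circ_{uv}y=[(AB)\,cd\,X].$$
Apply (H3) to $F(x)$ and $F(y)$. ∎

Call $(A,X)$ *admissible* if $[(pA)X]\in P_*$ for a new label $p$, or if $A$ is a single letter and $X$ is empty.

**Lemma 2 (a pair on one cycle).** *Suppose that $(A,X)$ and $(B,Y)$ are admissible. Then both surfaces below lie in $P_*$, and*
$$\xi_{uv}\langle(uAvB)XY\rangle=\langle(A)(B)XY\rangle .$$
*In the stable case this also holds if $(A,X)$ is admissible and $B,Y$ are empty.*

*Proof.* Compose both sides of (C) with $\langle(pA)X\rangle$ along $q,p$. By (H2) and (1), this replaces $q$ by $A$ and adds the boundaries $X$ on both sides. If $A$ is a single letter and $X$ is empty, just rename $q$. Now do the same at $r$ with $(B,Y)$. For the last statement, start from (C′) and omit the second step. ∎

Let $(x,\Pi)$ be an expression, and let $\{u,v\}\in\Pi$ be an open pair. Since contractions commute, we may perform $\xi_{uv}$ first. If either lemma applies to $\xi_{uv}F(x)$, we obtain an expression with the same value and one open pair fewer. By (3)–(5) it is an expression for the same surface. We then call the pair *removable*.

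By Lemma 1, a pair on two different cycles is always removable. For a pair on one cycle we may write, interchanging $u$ and $v$ if necessary,
$$x=[(uAvB)Z],\qquad |A|\ge|B|.\tag{8}$$

### 3.3. The Claim in the ordinary and stable cases

In the ordinary case every $(A,X)$ is admissible. So Lemma 2 applies to (8), with $X=Z$ and $Y$ empty.

In the stable case $(A,X)$ is admissible unless $A$ and $X$ are both empty. In (8), $A$ and $Z$ are not both empty, because $[(uv)]$ is unstable. So Lemma 2 again applies with $X=Z$ and $Y$ empty, using its last statement if $B$ is empty.

In both cases every open pair is therefore removable. By induction on the number of open pairs, every expression for $[X]_g$ has the value
$$\hat F[X]_g=\xi_{c_1d_1}\cdots\xi_{c_gd_g}\langle X\,c_1d_1\cdots c_gd_g\rangle.\tag{9}$$
This proves the ordinary and stable versions of the theorem. ∎

## 4. The Kaufmann–Penner case

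Here a few open pairs cannot be removed, because (5) can lead out of $P_{\rm KP}$. One more identity handles them.

**Lemma 3 (sliding).** *For a stable disc, $\xi_{uv}\langle(uv\,AB)\rangle=\xi_{uv}\langle(A\,uv\,B)\rangle$.*

*Proof.* If $A$ or $B$ is empty, the two cycles coincide. Otherwise $x=[(vAs)]$ and $y=[(tBu)]$ are stable discs, with
$$x\circ_{st}y=[(uv\,AB)],\qquad x\circ_{vu}y=[(A\,st\,B)].$$
Apply (H3) to $F(x)$ and $F(y)$, and rename $s,t$ as $u,v$. ∎

*Proof of the Claim.* Now $(A,X)$ is admissible whenever $X$ contains an active boundary, or $X$ is empty and $A$ is not. Also, a nonempty $Z$ in (8) contains an active boundary, since $x\in P_{\rm KP}$. So Lemma 2 removes the pair in (8) in each of these situations:

* **(R1)** $Z$ is empty, and $A,B$ are nonempty.
* **(R2)** $Z$ and $A$ are nonempty. Take $X$ empty and $Y=Z$.
* **(R3)** $Z$ has at least two active boundaries. Split $Z=XY$ with an active boundary in each part.

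Thus, if an open pair is not removable, either $x$ is a disc on which $u,v$ are adjacent, or $x=[(uv)Z]$ and $Z$ has exactly one active boundary.

Remove open pairs for as long as possible. We reach an expression $(x,\Pi)$ of one of four kinds.

* **(a)** $\Pi$ has no open pairs.
* **(b)** $x=[(uv)()^k\,d]$, and $\{u,v\}$ is the only pair.
* **(c)** $x$ is a disc, and $\Pi$ is a nonempty set of adjacent pairs.
* **(d)** $x=[(uv)(D)()^k]$ with $D$ nonempty and $\{u,v\}\in\Pi$. If there is another pair, its two letters make up all of $D$.

Kind (d) reduces to kind (c). Put $W=u_1v_1\cdots u_kv_k$. Using (R2) $k$ times and then (R1), we get
$$\begin{aligned}\langle(uv)(D)()^k\rangle
&=\xi_{u_1v_1}\cdots\xi_{u_kv_k}\langle(uv)(DW)\rangle\\
&=\xi_{u_1v_1}\cdots\xi_{u_kv_k}\,\xi_{st}\langle(s\,uv\,t\,DW)\rangle .\end{aligned}$$
Apply $\xi_\Pi$, and slide $uv$ by Lemma 3 to obtain the cycle $(st\,uv\,DW)$. All pairs are now adjacent. This is an expression of kind (c) for the same surface, with the same value.

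The surface $z$ determines which of the remaining kinds occurs:

* in (a), $z$ has positive genus or lies in $P_{\rm KP}$;
* in (b), $z=[()^{k+2}d]$;
* in (c), $z=[(E)()^j]$, where $j=|\Pi|\geq 1$ and $(E)$ is the cycle of $x$ with the pairs deleted.

These three classes are disjoint. In (a) and (b), $z$ determines the expression up to the names of the contracted labels. In (c), $z$ determines $j$ and $(E)$. Sliding the pairs to the end of $E$ shows that the value is
$$\xi_{u_1v_1}\cdots\xi_{u_jv_j}\langle(E\,u_1v_1\cdots u_jv_j)\rangle.\tag{10}$$
So the value always depends only on $z$. This proves the Claim and completes the proof of the theorem. ∎

**Corollary.** $Q_{\rm KP}=Q_{\rm st}$.

*Proof.* If $[X]_g$ is stable and $g\ge1$, the genus zero surface in (7) is stable and has at least two closed labels. Hence it lies in $P_{\rm KP}$. The elements of $P_{\rm st}\setminus P_{\rm KP}$ have expressions of kinds (b) and (c). ∎

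## 5. Complements

### 5.1. Permuting empty cycles

In [DM], an isomorphism of types includes a bijection between their cycles. It may therefore permute empty cycles while fixing every label. To cover this convention, it suffices to check that the final values above are invariant under such permutations. Then it does not matter how empty cycles are matched, and $\hat F$ is equivariant for these isomorphisms too.

For (9), invariance follows from the equivariance of $F$. This covers the ordinary case, the stable case and kind (a).

In kind (b), symmetries of $x$ permute the $k$ old empty cycles and interchange the two new ones. If $k\ge1$, (R2) rewrites the value as
$$\xi_{uv}\xi_{st}\langle(uvst)()^{k-1}d\rangle.$$
The symmetry $u\leftrightarrow s$, $v\leftrightarrow t$ then transposes an old empty cycle with a new one. These permutations generate the full symmetric group.

In (10), sliding and renaming realize every permutation of the $j$ empty cycles cut off by the pairs $u_iv_i$. If $E$ is empty, there is one further empty cycle. Slide all other pairs into the gap from $u_1$ to $v_1$, and interchange the names $u_1,v_1$. This returns (10) with the further cycle and the first one transposed.

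### 5.2. The premodular version

A morphism of *premodular* hybrids $P\to H$ is a cyclic morphism that also commutes with the contractions (5). Such a morphism satisfies (C), so it extends uniquely to $Q$. Hence $Q$ is the modular completion of the premodular hybrid $P$. This is Theorem 38 of [DM].

### 5.3. No relation can be dropped

This too can be seen without computing $\mathrm{Mod}(P_*)$. Let $H=Q_*\times\mathbb N$, where compositions add the second coordinates and contractions raise the second coordinate by one. The two sides of each axiom contain equally many contractions, so $H$ is a modular hybrid. The cyclic morphism $F(x)=(x,0)$ violates (C). Hence $\mathrm{Mod}(P_*)\to Q_*$ is not an isomorphism in any of the three cases.

In the stable case, consider two classes of stable surfaces: those with an empty cycle, and those of weight at least $2$. Each class is closed under contraction and under composition with any stable surface. Forgetting the second coordinate over either class therefore gives a quotient hybrid of $H$. In the first quotient (C′) holds and (C) fails. In the second, (C) holds and (C′) fails, because $[(q)(r)]$ has weight $2$ and $[(q)()]$ has weight $1$. So the two stable relations are independent.
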